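\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\BE{{\mathbb E}}
\def\ib{{\mathbf i}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Res{\mathrm{Res}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Alt{\mathrm{Alt}}
\def\tr{\mathrm{tr}}
\def\HH{\mathrm{H}}
\def\fg{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fs{\mathfrak{s}}
\def\sll{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\spp{\mathfrak{sp}}
\def\GG{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

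\begin{document}

\title[$k$-simple complex tori]{Hodge Groups and Endomorphism Algebras of $k$-simple Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex tori that are irreducible in weight $2$ in the sense of F. Campana, and find all the number fields that occur as their endomorphism algebras. We also solve the classification problem in every other weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Gal(K)$ is the absolute Galois group of a number field $K\subset\BC$, and $\ib=\sqrt{-1}$. For a number field $E$, let $\Sigma_E$ be the set of its embeddings into $\BC$ and $\GG_E$ the group of permutations of $\Sigma_E$ induced by $\Gal(\BQ)$. A permutation group is {\sl $t$-homogeneous} if it is transitive on $t$-element subsets. We denote by $\mathcal S_E^1$ the kernel of the norm on the algebraic torus $\Res_{E/\BQ}\mathbb G_m$. If $\iota$ is an automorphism of $E$ of order $2$, then $\mathcal U_{E,\iota}$ is the subtorus given by $x\,\iota(x)=1$.

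Let $T$ be a complex torus of dimension $g$ and $\End^0(T)$ its endomorphism algebra. Put $H=\HH^1(T,\BQ)$, so that
$$\HH^k(T,\BQ)=\wedge^kH,\qquad \HH^{k,0}(T)=\wedge^kH^{1,0}.$$
We view the Hodge group $G$ of $T$ as a subgroup of $\GL(H)$ and write $\fg$ for its Lie algebra. For $k=2$ the next notion is due to Campana \cite[Definition 3.3]{Campana}.

\begin{defn}
Let $1\le k\le g$. The torus $T$ is {\sl irreducible in weight $k$}, or {\sl $k$-simple}, if for every rational Hodge substructure $M$ of $\HH^k(T,\BQ)$ the intersection $M_\BC\cap\HH^{k,0}(T)$ is either $\{0\}$ or $\HH^{k,0}(T)$.
\end{defn}

Every torus is $g$-simple, and $1$-simple means simple. Campana showed that a general torus is $2$-simple and used the notion to prove an isotriviality theorem. The case of abelian varieties with $G=\Sp_{2g}$ is treated in \cite[Sect. 5.1]{AC}.

The closest earlier work is that of Zarhin \cite{Z}. His main result \cite[Theorem 1.7]{Z} says that a $2$-simple torus of dimension $g\ge3$ is simple and that $\End^0(T)$ is a field of degree $1$, $g$ or $2g$; it also describes $\Aut(T)$. He settled the degree $g$ case completely \cite[Sect. 6]{Z}. In degree $2g$ he gave a sufficient condition \cite[Theorem 5.8]{Z}, with examples from \cite{BZ}. In degree $1$ he proved that $G$ is $\SL_{2g}$, an orthogonal group or a symplectic group, provided that $g\ne10$ and $2g$ is not a perfect power \cite[Theorem 9.1]{Z}. We give necessary and sufficient conditions, for all $g$ and all $k$.

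\begin{defn}\label{types}
Let $g\ge3$. The torus $T$ is {\sl of type} (1), \dots, (8) if the pair $(\fg_\BC,H_\BC)$ is isomorphic to the pair in the corresponding row below. Here $\rho$ is the Picard number; the last column is used in Theorem \ref{main}.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c}
type & $\fg_\BC$ & $H_\BC$ & $g$ & $\rho$ & $k$\\ \hline
(1) & $\sll_{2g}$ & standard & any & 0 & all\\
(2) & $\so_{2g}$ & standard & any & 0 & all\\
(3) & $\spp_{2g}$ & standard & any & 1 & all\\
(4) & $\sll_n\oplus\sll_n$, $n\ge4$ even & $\BC^n\otimes\BC^n$ & $n^2/2$ & 0 & $2$\\
(5) & $\sll_2\oplus\sll_2\oplus\sll_2$ & $\BC^2\otimes\BC^2\otimes\BC^2$ & 4 & 1 & $2$\\
(6) & $\so_{10}$ & half-spin & 8 & 0 & $2,3,5,6$\\
(7) & $\sll_6$ & $\wedge^3\BC^6$ & 10 & 1 & $2,3,8$\\
(8) & $\so_{12}$ & half-spin & 16 & 1 & $2,3,13,14$
\end{tabular}
\end{center}
In these types $\End^0(T)=\BQ$. In the three remaining types $\End^0(T)$ is a field $E$, and
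\begin{itemize}
\item[(9)] $[E:\BQ]=g$ and $G=\Res_{E/\BQ}\SL(H/E)$; here $\rho=g$;
\item[(10)] $[E:\BQ]=2g$ and $G=\mathcal S^1_E$; here $\rho=0$;
\item[(11)] $[E:\BQ]=2g$ and $G=\mathcal U_{E,\iota}$ for some $\iota$; here $\rho=g$.
\end{itemize}
In types (10) and (11), $\Phi\subset\Sigma_E$ denotes the set of the $g$ embeddings through which $E$ acts on $H^{1,0}$.
\end{defn}

Tori of all these types are simple. The values of $\rho$ are the dimensions of $(\wedge^2H)^G$. We can now state the classification.

\begin{thm}\label{main}
Let $T$ be a complex torus of dimension $g\ge3$, and let $k=2$ or $2\le k\le g-2$. Then $T$ is $k$-simple if and only if one of the following holds.
\begin{itemize}
\item[(i)] $T$ is of one of the types {\rm(1)--(8)}, and $k$ appears in the last column of the table.
\item[(ii)] $T$ is of type {\rm(9)}, and $\GG_E$ is $k$-homogeneous.
\item[(iii)] $T$ is of type {\rm(10)} or {\rm(11)}, and all $k$-element subsets of $\Phi$ lie in one $\GG_E$-orbit.
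\end{itemize}
\end{thm}

\begin{cor}\label{descent}
If $1\le k\le g-1$, then a $k$-simple torus is $t$-simple for all $1\le t\le\min(k,g-k)$. In particular, all the conclusions of \cite[Theorem 1.7]{Z} hold for $k$-simple tori whenever $2\le k\le g-2$.
\end{cor}

In weight $2$ the set $\Phi$ drops out of the criterion, and everything that the criterion allows does occur.

\begin{thm}\label{two}
Let $g\ge3$. Consider the following conditions on a number field $E$.
\begin{itemize}
\item[(a)] $[E:\BQ]=g$ and $\GG_E$ is $2$-homogeneous.
\item[(b)] $[E:\BQ]=2g$, $E$ is totally imaginary, and $\GG_E$ is doubly transitive.
\item[(c)] $[E:\BQ]=2g$, $E$ is totally imaginary, and $E$ has an automorphism $\iota$ of order $2$ such that $\GG_E$ is transitive on the two-element subsets of $\Sigma_E$ not of the form $\{\sigma,\sigma\iota\}$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] All tori of types {\rm(1)--(8)} are $2$-simple. A torus of type {\rm(9)}, {\rm(10)} or {\rm(11)} is $2$-simple if and only if $E$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)} respectively.
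\item[(ii)] A number field $E\ne\BQ$ is the endomorphism algebra of a $2$-simple torus of dimension $g$ if and only if it satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}.
\item[(iii)] Each of the eleven types contains $2$-simple tori in every dimension allowed by Definition \ref{types}. It contains $2$-simple abelian varieties exactly when $\rho\ne0$.
\end{itemize}
\end{thm}

\begin{rem}
The statements about (a), and the sufficiency of (b), are Zarhin's. By Theorems \ref{main} and \ref{two}, the conclusion of \cite[Theorem 9.1]{Z} fails in dimension $g$ precisely when $g\in\{4,10,16\}$ or $2g$ is a square.
\end{rem}

For weights at distance at least $6$ from $0$ and $g$, the permutation groups can be listed. This is our only result that uses the classification of finite simple groups. In type (11) we regard $\GG_E$ as a group of signed permutations of the $g$ pairs $\{\sigma,\sigma\iota\}$.

\begin{thm}\label{middle}
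Let $6\le k\le g-6$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $T$ is $k$-simple.
\item[(ii)] $T$ is $t$-simple for all $1\le t\le g$.
\item[(iii)] $T$ is of type {\rm(1)}, {\rm(2)} or {\rm(3)}; or $T$ is of type {\rm(9)} or {\rm(10)} and $\GG_E\supset\Alt(\Sigma_E)$; or $T$ is of type {\rm(11)}, and $\GG_E$ contains all even sign changes and induces at least $\Alt(g)$ on the pairs.
\end{itemize}
\end{thm}

The only weight left is $g-1$, where the answer is of a different kind. The {\sl reflex field} $K\subset\BC$ of $T$ is the field of definition of the $G(\BC)$-conjugacy class of the Hodge decomposition. The finite group $\Gamma$ and the set of weights $\Phi$ are defined in \ref{setup}; for commutative $G$ they are $\GG_E$ and the set $\Phi$ above.

\begin{thm}\label{last}
A torus $T$ of dimension $g\ge2$ is $(g-1)$-simple if and only if it is simple and at least one of the following holds.
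\begin{itemize}
\item[(i)] $\End^0(T)\otimes_\BQ K$ is a division algebra.
\item[(ii)] $\End^0(T)$ is a field $E$; the group $G$ is commutative or equals $\Res_{E/\BQ}\SO(H,q)$ for a nondegenerate $E$-quadratic form $q$; and all $(g-1)$-element subsets of $\Phi$ lie in one $\Gamma$-orbit.
\end{itemize}
\end{thm}

In particular, the range of $k$ in Theorem \ref{main} cannot be enlarged (Example \ref{sharp}).

Section \ref{hodgeS} translates $k$-simplicity into the language of weights, in the manner of Serre \cite{Serre} and Pink \cite{Pink}. In Section \ref{casimir} we use a Casimir operator to show that non-opposite weights of $H$ lie at only two distances from each other. Section \ref{HDG} derives the eleven types from this, and Section \ref{exterior} completes the proofs of Theorem \ref{main} and Corollary \ref{descent}. Theorems \ref{two}, \ref{middle} and \ref{last} are proved in Sections \ref{exist}, \ref{perm} and \ref{gminus}.

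The use of Casimir eigenvalues on exterior powers goes back to Kostant \cite{Kostant65}. The Gram matrix arguments come from the theory of strongly regular graphs and equiangular lines \cite{Seidel,LS}. Corollary \ref{descent} is an analogue of a theorem of Livingstone and Wagner \cite{LW}, and the incidence matrix argument is the one Kantor \cite{Kantor} used for that theorem.

\section{Hodge structures and weights}\label{hodgeS}

\begin{sect}
Let $f$ be the operator on $H_\BC$ that equals $1$ on $H^{1,0}$ and $-1$ on $H^{0,1}$. Its complex conjugate is $-f$. We need the following facts, for which see \cite[Sect. 5, in particular Corollary 5.3]{Z}.
\begin{itemize}
\item[(H1)] $G$ is a connected subgroup of $\SL(H)$, and its centralizer in $\End(H^*)$ is $\End^0(T)$. The rational Hodge substructures of $\wedge^kH$ are its $G$-submodules.
\item[(H2)] $\fg$ is the smallest $\BQ$-Lie subalgebra of $\End(H)$ whose complexification contains $f$.
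\item[(H3)] If $T$ is simple, then $H$ is a simple $G$-module and $G$ is reductive.
\end{itemize}
\end{sect}

\begin{lem}\label{simple}
If $T$ is $k$-simple and $1\le k\le g-1$, then $T$ is simple.
\end{lem}

\begin{proof}
Suppose that $H'\subset H$ is a Hodge substructure of dimension $2a$ with $0<a<g$. Put $j=\min(a,k)$ and $M=(\wedge^jH')\wedge(\wedge^{k-j}H)$. Extend a basis of $H'^{1,0}$ to a basis of $H^{1,0}$. Then $M^{k,0}$ is spanned by the monomials with at least $j$ factors from $H'^{1,0}$, so it is nonzero. Since $k-j+1\le g-a$, some monomial has exactly $j-1$ such factors. Thus $M^{k,0}\ne\HH^{k,0}(T)$, a contradiction.
\end{proof}

\begin{sect}\label{setup}
For the rest of this section $T$ is simple. Let $E$ be the center of the division algebra $D=\End^0(T)$, and $[D:E]=m^2$. Then
$$H_\BC\cong\bigoplus_{\sigma\in\Sigma_E}H_\sigma^{\oplus m},$$
where the $H_\sigma$ are pairwise non-isomorphic simple $G_\BC$-modules, which $\Gal(\BQ)$ permutes as it permutes $\Sigma_E$. Note that $m^2[E:\BQ]\le 2g$.

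Fix a maximal torus $S\subset G$ defined over $\BQ$. Let $X$ be its character group, $\fs=\Hom(X,\BC)$ its complex Lie algebra, $R\subset X$ the root system and $W$ the Weyl group. Let $\Gamma\subset\Aut(X)$ be the finite group generated by $W$ and the image of $\Gal(\BQ)$; the subgroup $W$ is normal in it. Let $\Pi$ and $\Pi_\sigma$ be the sets of weights of $H_\BC$ and $H_\sigma$. The set $\Pi$ is $\Gamma$-stable and generates $X$.

Choose $h\in\fs$ conjugate to $f$ under $G(\BC)$. Let $U$ be its $1$-eigenspace in $H_\BC$, and put
$$\Phi=\{\alpha\in\Pi\mid\alpha(h)=1\}.$$
Complexifications of Hodge substructures are $G(\BC)$-stable. So we may replace $\HH^{k,0}(T)$ by $\wedge^kU$ in the definition of $k$-simplicity.
\end{sect}

\begin{lem}\label{weights}
\begin{itemize}
\item[(i)] The orbit $\Gamma h$ contains $-h$ and spans $\fs$.
\item[(ii)] Each $\Pi_\sigma$ is one $W$-orbit, $\Pi$ is one $\Gamma$-orbit, and each weight of $H_\BC$ has multiplicity $m$.
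\item[(iii)] If $\alpha,\beta\in\Pi$ and $\alpha+\beta\ne0$, then $\{\alpha,\beta\}\subset\gamma\Phi$ for some $\gamma\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The element $h$ is integral on $\Pi$, so it is a cocharacter. Hence for $s\in\Aut(\BC)$ the element $s(f)$ is $G(\BC)$-conjugate to $s(h)\in\Gamma h$. Conjugate elements of $\fs$ are $W$-conjugate, so complex conjugation gives $-h\in\Gamma h$.

The span $\mathfrak a$ of $\Gamma h$ is $W$-stable. It is therefore the sum of a subspace of the center and the Cartan subalgebras of some simple ideals of $\fg_\BC$. So the ideal $\mathfrak n$ generated by $\Gamma h$ meets $\fs$ in $\mathfrak a$. This ideal contains $f$ and is $\Aut(\BC)$-stable, hence defined over $\BQ$. By (H2), $\mathfrak n=\fg_\BC$.

(ii) By (i), $\xi\mapsto\sum_{\gamma\in\Gamma}\xi(\gamma h)^2$ is a positive definite $W$-invariant quadratic form on $X\otimes\BR$. It is constant on $\Pi$. The weights of a simple module lie in the convex hull of the $W$-orbit of the highest weight. By strict convexity, that orbit is all of $\Pi_\sigma$. The other assertions follow.

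(iii) By (i), $(\alpha+\beta)(h')>0$ for some $h'\in\Gamma h$, and then $\alpha(h')=\beta(h')=1$.
\end{proof}

\begin{sect}\label{form}
Consider the invariant form $\kappa(x,y)=\tr_H(xy)$ on $\fg$. On $\fs$ we have $\kappa(y,y)=m\sum_{\alpha\in\Pi}\alpha(y)^2$, which is positive definite on the real span of the cocharacters. The radical of $\kappa$ is an ideal meeting $\fs$ trivially, so it is zero. The dual scalar product on $X\otimes\BR$ is $\Gamma$-invariant, is rational on $X$, and satisfies
\begin{equation}\label{frame}
(\xi,\eta)=m\sum_{\alpha\in\Pi}(\xi,\alpha)(\alpha,\eta).
\end{equation}
All $\alpha\in\Pi$ have the same squared length $N$, so no three of them are collinear. It follows that the reflection in a root $\theta$ moves $\alpha$ by $0$ or $\pm\theta$, and that it exchanges any two weights differing by $\theta$. Call two weights {\sl adjacent} if their difference is a root. The resulting graph on $\Pi$ is regular, and its connected components are the sets $\Pi_\sigma$. Since $H$ is faithful, every root is a difference of two weights.
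\end{sect}

\begin{sect}\label{Pk}
Choose positive roots so that $h$ is dominant, and let $\Delta\subset\Gamma$ be the stabilizer of this choice. Dominant weights are $\Gamma$-conjugate if and only if they are $\Delta$-conjugate. Write $M(\lambda)$ for the simple $G_\BC$-module with highest weight $\lambda$. Let $\fl$ be the centralizer of $h$ in $\fg_\BC$, and let $P_k$ be the list of highest weights of the $\fl$-module $\wedge^kU$, with multiplicities.

The top eigenspace of $h$ in $\wedge^kH_\BC$ is $\wedge^kU$. The top eigenspace of $h$ in $M(\lambda)$ is the simple $\fl$-module with highest weight $\lambda$. Hence $\wedge^kU$ generates a $G_\BC$-submodule isomorphic to $\bigoplus_{\lambda\in P_k}M(\lambda)$, and this submodule is a sum of isotypic components of $\wedge^kH_\BC$.
\end{sect}

\begin{lem}\label{crit}
\begin{itemize}
\item[(i)] $T$ is $k$-simple if and only if $\wedge^kU\subset M_\BC$ for some simple $G$-submodule $M\subset\wedge^kH$.
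\item[(ii)] If $T$ is $k$-simple, then $P_k$ lies in one $\Gamma$-orbit. The converse holds if $P_k$ has no repetitions.
\end{itemize}
\end{lem}

\begin{proof}
Since $\wedge^kH$ is semisimple, it has a simple submodule $M$ with $M_\BC\cap\wedge^kU\ne\{0\}$. If $T$ is $k$-simple, then $M_\BC\supset\wedge^kU$. Conversely, suppose that this inclusion holds. A submodule $M'$ with $M'_\BC\cap\wedge^kU\neq\{0\}$ then meets $M$ nontrivially, and so contains it. This proves (i).

The simple constituents of $M_\BC$ form one Galois orbit of isomorphism classes. Their highest weights are thus all the dominant elements of one $\Gamma$-orbit. Now (ii) follows from (i) and \ref{Pk}.
\end{proof}

\section{The Casimir operator and endomorphism fields}\label{casimir}

For $t\le k\le g-t$, the inclusion matrix of $t$-element versus $k$-element subsets of a $g$-element set has rank $\binom gt$ over $\BQ$ \cite{Gottlieb,Kantor}. This has the following consequence, which is trivial when $t=k$.

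\begin{lem}\label{incidence}
Let $t=k$ or $t\le k\le g-t$. Let $\phi$ be a complex function on the $t$-element subsets of a $g$-element set. If $\sum_{B\subset A}\phi(B)$ is the same for all $k$-element subsets $A$, then $\phi$ is constant.
\end{lem}

\begin{prop}\label{distance}
Let $g\ge3$, and let $k=2$ or $2\le k\le g-2$. Suppose that $T$ is $k$-simple. Then $\End^0(T)$ is a field, and there is $\delta>0$ such that for all $\alpha,\beta\in\Pi$ with $\beta\ne\pm\alpha$,
\begin{equation}\label{dist}
|\alpha-\beta|^2=\begin{cases}\delta&\text{if }\alpha-\beta\in R,\\ 2\delta&\text{if }\alpha-\beta\notin R.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{simple}, $T$ is simple. Let $C=\sum_ax_ax^a$ be the Casimir element, where $(x_a)$ and $(x^a)$ are $\kappa$-dual bases of $\fg$. It is defined over $\BQ$ and acts on $M(\lambda)$ by the rational number $(\lambda,\lambda+\sum_{\theta>0}\theta)$. So it acts by a scalar on every simple $G$-module over $\BQ$. In particular it acts by a scalar $c$ on $H$ and, by Lemma \ref{crit}(i), by a scalar on $\wedge^kU$.

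Decompose $H_\BC$ into simple summands and choose a basis of weight vectors in each. Let $v_1,\dots,v_g$ be the basis vectors in $U$, and $\alpha_1,\dots,\alpha_g$ their weights. For $i\neq j$, let $\omega_{ij}=\omega_{ji}$ be the coefficient of $v_i\wedge v_j$ in $\sum_ax_av_i\wedge x^av_j$. The diagonal entry of $C$ at the monomial $\bigwedge_{i\in A}v_i$, where $|A|=k$, is
$$kc+2\sum_{\{i,j\}\subset A}\omega_{ij}.$$
By Lemma \ref{incidence}, all the $\omega_{ij}$ are equal.

To compute $\omega_{ij}$, use dual bases of $\fs$ together with root vectors $e_\theta$ satisfying $\kappa(e_\theta,e_{-\theta})=1$. The contribution of $\fs$ is $(\alpha_i,\alpha_j)$. Put $\varepsilon_{ij}=1$ if $v_i,v_j$ lie in the same summand and $\alpha_j-\alpha_i\in R$, and $\varepsilon_{ij}=0$ otherwise. Root vectors contribute only if $\varepsilon_{ij}=1$, and only for $\theta=\alpha_j-\alpha_i$. In that case
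$$e_\theta v_i=av_j,\qquad e_{-\theta}v_j=bv_i,\qquad e_\theta v_j=0$$
for some $a,b\in\BC$, and the contribution is $-ab$. Since $ab\,v_j=[e_\theta,e_{-\theta}]v_j=(\alpha_j,\theta)v_j$, we have $ab=N-(\alpha_i,\alpha_j)$. Therefore
$$N-\omega_{ij}=\tfrac12(1+\varepsilon_{ij})\,|\alpha_i-\alpha_j|^2 .$$
Let $\delta$ be the common value of the left side.

If $\delta=0$, then $\Phi$ has one element. Hence $m=g$ and $g^2\le2g$, which is false. So $\delta>0$, the $\alpha_i$ are distinct, and $m=1$. Adjacent weights now belong to the same summand, so \eqref{dist} holds for $\alpha,\beta\in\Phi$. By Lemma \ref{weights}(iii) it holds in general.
\end{proof}

\section{Hodge groups}\label{HDG}

We number simple roots $\theta_i$ and fundamental weights $\varpi_i$ as in \cite{Bourbaki}. A simple module is {\sl minuscule} if its weights form one $W$-orbit. For the simply laced simple Lie algebras, the nontrivial minuscule modules are as follows \cite[Ch. VIII, \S7.3]{Bourbaki}: the modules $\wedge^j\BC^n$ of $\sll_n$, the standard and half-spin modules of $\so_{2l}$, the $27$-dimensional modules of $\mathsf E_6$, and the $56$-dimensional module of $\mathsf E_7$.

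\begin{lem}\label{position}
Let $T$ be simple with $\End^0(T)=\BQ$. Then $G$ is semisimple. Write the difference between the highest and lowest weights of $H_\BC$ as $\sum c_i\theta_i$. Then $\theta_i(h)\neq0$ for exactly one $i$, and $c_i=1$ for this $i$.
\end{lem}

\begin{proof}
The center of $\fg$ consists of traceless scalars, so it is zero. Each $\theta_i$ is a difference of two weights, so $c_i\ge1$ and $\theta_i(h)\in\{0,2\}$. Finally, $\sum c_i\theta_i(h)=2$.
\end{proof}

\begin{thm}\label{eleven}
Under the assumptions of Proposition \ref{distance}, $T$ is of one of the types {\rm(1)--(11)}.
\end{thm}

\begin{proof}
We have $m=1$ and $|\Pi|=2g$. Put $r=\dim S$. By \eqref{frame}, the Gram matrix $\mathbf G$ of $\Pi$ is an idempotent of rank $r$, so $2gN=r$. It kills the all-ones vector $\mathbf 1$, because $G\subset\SL(H)$. Since $\Pi$ is one orbit, either $\Pi\cap(-\Pi)=\emptyset$ or $\Pi=-\Pi$.

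\smallskip
{\bf Case 1: $\Pi\cap(-\Pi)=\emptyset$.} Let $\mathbf A$ be the adjacency matrix of the graph on $\Pi$. By \eqref{dist},
$$\mathbf G=\delta\,\mathbf I+\tfrac\delta2\,\mathbf A\quad\text{on }\mathbf 1^\perp.$$
If $R=\emptyset$, then $G=S$, $[E:\BQ]=2g$ and $r=2g-1$. As $G\subset\mathcal S_E^1$, we get type (10).

Suppose that $R\ne\emptyset$, and let $d\ge1$ be the valency of the graph. The eigenvalues of $\mathbf A$ on $\mathbf 1^\perp$ lie in $\{-2,\,2/\delta-2\}$. If the graph is disconnected, then $d$ is one of them, so $\mathbf A$ has only the eigenvalues $d$ and $-2$. On a component with $n$ vertices, $d$ is a simple eigenvalue and the trace is zero. This gives $d=2(n-1)>n-1$, which is impossible.

Thus the graph is connected, $E=\BQ$, and $G$ is semisimple. All roots have squared length $\delta$. Write $H_\BC=V_1\otimes\dots\otimes V_s$, where the $V_i$ are nontrivial minuscule modules of the simple factors of $\fg_\BC$. Changing a weight by a root in each factor produces a squared distance $s\delta$. Hence $s\le2$.

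Let $s=2$ and $n_i=\dim V_i$. Two weights of $V_i$ that are not adjacent would produce a squared distance $3\delta$ in $\Pi$. So the weights of $V_i$ form a regular simplex, all of whose edges are roots. Counting dimensions, we see that the $i$th factor is $\sll(V_i)$. The roots of the two factors have squared lengths $2/n_2$ and $2/n_1$, so $n_1=n_2$. Since $n_1^2=2g\ge6$, this is type (4).

Let $s=1$. The module $H_\BC$ has even dimension and is not self-dual. So, up to automorphisms, it is $\wedge^j\BC^n$ with $j<n/2$, or a half-spin module of $\so_{2l}$ with $l\ge5$ odd. The largest squared distance between weights is $j\delta$ in the first case and $\frac{l-1}2\delta$ in the second. Hence $j\le2$, or $l=5$. The cases $j=1$ and $l=5$ are types (1) and (6). If $j=2$, then $n\ge5$, and $c_i=1$ only for $i=1$ and $i=n-1$. By Lemma \ref{position}, the eigenspaces of $h$ then have dimensions $n-1$ and $\binom{n-1}2$. These are different, whereas both must equal $g$.

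\smallskip
{\bf Case 2: $\Pi=-\Pi=\{\pm\epsilon_1,\dots,\pm\epsilon_g\}$.} The scalar products $(\alpha,\beta)$ with $\beta\ne\pm\alpha$ form a subset of $\{N-\delta,\,N-\delta/2\}$ that is stable under change of sign. So this subset is $\{0\}$, or else $\delta=4N/3$ and it is $\{\pm N/3\}$.

\smallskip
{\bf Case 2a: the $\epsilon_i$ are orthogonal.} Then $r=g$. By \eqref{dist}, either all or none of the vectors $\pm\epsilon_i\pm\epsilon_j$ with $i\ne j$ are roots. By transitivity, either all or none of the $\pm2\epsilon_i$ are roots. There are no other roots. So $R$ is $\mathsf D_g$, $\mathsf C_g$, $\mathsf A_1^g$ or empty. The first two possibilities are types (2) and (3).

If $R=\mathsf A_1^g$, then $[E:\BQ]=g$ and $G$ is semisimple of dimension $3g$. It lies in $\Res_{E/\BQ}\SL(H/E)$, so we get type (9).

If $R=\emptyset$, then $\Pi=\Sigma_E$. The involution $\alpha\mapsto-\alpha$ commutes with $\Gal(\BQ)$, so it has the form $\sigma\mapsto\sigma\iota$. Then $G\subset\mathcal U_{E,\iota}$ and both tori have dimension $g$. This is type (11).

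\smallskip
{\bf Case 2b: $\delta=4N/3$.} For $\beta\ne\pm\alpha$, the weight $\alpha$ is adjacent to exactly one of $\pm\beta$. The vector $2\alpha$ is not a root, since $2(\beta,2\alpha)/|2\alpha|^2=\pm1/3$ is not an integer. So all roots have squared length $\delta$, and the valency is $g-1$. Formula \eqref{frame} gives $N=2N^2\bigl(1+\frac{g-1}9\bigr)$, whence
\begin{equation}\label{rank}
r=2gN=\frac{9g}{g+8}<g.
\end{equation}
If the graph were disconnected, a component would consist of $g$ weights with pairwise scalar products $N/3$. Such weights are linearly independent, contrary to \eqref{rank}. Hence $E=\BQ$, and $H_\BC$ is a tensor product of self-dual minuscule modules of simply laced simple Lie algebras.

Rescale the scalar product so that roots have squared length $2$. The weights of $H_\BC$ then have squared length $3/2$, and this is the sum of the corresponding numbers for the tensor factors. These numbers are
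\begin{itemize}
\item $j/2$ for $\wedge^j\BC^{2j}$;
\item $1$ for the standard module of $\so_{2l}$;
\item $l/4$ for a half-spin module of $\so_{2l}$, $l$ even;
\item $3/2$ for $\mathsf E_7$.
\end{itemize}
Using $\sll_4\cong\so_6$ and triality, we are left with types (5), (7), (8), with $\sll_2\oplus\so_{2l}$ acting on $\BC^2\otimes\BC^{2l}$ for $l\ge3$, and with $\mathsf E_7$. For $\sll_2\oplus\so_{2l}$ we have $r=l+1$ and $g=2l$, and \eqref{rank} forces $l=2$. For $\mathsf E_7$ the coefficients of $2\varpi_7$ are $2,3,4,6,5,4,3$, which contradicts Lemma \ref{position}.
\end{proof}

\section{Exterior powers}\label{exterior}

It remains to find the weights in which a torus of a given type is irreducible.

\begin{prop}\label{classical}
Let $1\le k\le g$.
\begin{itemize}
\item[(i)] A torus of type {\rm(1)}, {\rm(2)} or {\rm(3)} is $k$-simple.
\item[(ii)] A torus of type {\rm(9)}, {\rm(10)} or {\rm(11)} is $k$-simple if and only if all $k$-element subsets of $\Phi$ lie in one $\Gamma$-orbit. In type {\rm(9)} this means that $\GG_E$ is $k$-homogeneous.
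\end{itemize}
\end{prop}

\begin{proof}
(i) The image of $\fl$ in $\End(U)$ is $\mathfrak{gl}(U)$. So $P_k$ has one element, and Lemma \ref{crit} applies.

(ii) In type (10), the only linear relation among the weights is that their sum is zero. In types (9) and (11), $\Pi=\{\pm\epsilon_1,\dots,\pm\epsilon_g\}$, where $\Phi=\{\epsilon_1,\dots,\epsilon_g\}$ is a basis. In all three types $\fl=\fs$, so $P_k$ consists of the sums of the $k$-element subsets of $\Phi$. Moreover, a $k$-element subset of $\Pi$ without opposite weights is determined by its sum. Now apply Lemma \ref{crit}(ii). In type (9), $W$ is the group of all sign changes, and $\Gamma$ permutes the pairs $\{\pm\epsilon_i\}$ through $\GG_E$.
\end{proof}

\begin{prop}\label{exceptional}
Let $2\le k\le g-2$. A torus of one of the types {\rm(4)--(8)} is $k$-simple if and only if $k$ appears in the table.
\end{prop}

\begin{proof}
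The group $\Delta$ acts by diagram automorphisms that fix the highest weight of $H_\BC$. In each case below $P_k$ has no repetitions. By Lemma \ref{crit}(ii), we must decide when $P_k$ lies in one $\Delta$-orbit. We locate $h$ by Lemma \ref{position}.

\smallskip
{\sl Type} (4). We may assume that $h$ lies in the first factor, so that $U=\BC^{n/2}\otimes\BC^n$. Since $\Gamma h$ spans $\fs$, the group $\Delta$ is generated by the interchange of the factors. By the dual Cauchy formula \cite[I.4]{Mac}, $P_k$ consists of the pairs $(\nu,\nu')$, where $\nu$ is a partition of $k$ with at most $n/2$ rows and at most $n$ columns, and $\nu'$ is its transpose. Distinct partitions of $k$ give distinct weights of $\sll_n$, and $\Delta$ acts by transposition.

For $k=2$ the partitions $(2)$ and $(1,1)$ form one orbit. For $3\le k\le n/2$ there are at least three partitions. For $n/2<k\le g-2$, filling the rectangle by rows and by columns gives two different partitions. The transpose of the first has more than $n/2$ rows, so it is not the second. Thus only $k=2$ occurs.

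\smallskip
{\sl Type} (5). Here $k=2$. If $h$ lies in the first factor, then $P_2$ consists of $2\varpi_1+2\varpi_2$ and $2\varpi_1+2\varpi_3$. By Lemma \ref{weights}(i), $\Delta$ is transitive on the three factors, and hence on the pairs of factors.

\smallskip
{\sl Type} (6). Here $\Delta=\{1\}$ and $(c_i)=(1,2,3,2,2)$. So $U$ is a half-spin module of $[\fl,\fl]=\so_8$. By triality it may be replaced by the standard module. Its $k$th exterior power is simple for $k\ne4$, and is a sum of two non-isomorphic simple modules for $k=4$.

\smallskip
{\sl Type} (7). Here $(c_i)=(1,2,3,2,1)$, and by symmetry we may assume that $\theta_1(h)\neq0$. Then $-h\notin Wh$, so $\Delta$ is generated by $(a_1,\dots,a_6)\mapsto(-a_6,\dots,-a_1)$, where weights are taken modulo $(1,\dots,1)$. We have $U=e_1\wedge(\wedge^2\BC^5)$. By \cite[I.5, Example 9(a)]{Mac}, $P_k$ consists of the weights $(k,\nu)$ with $\nu=(b_1-1,b_2-1,\dots\mid b_1,b_2,\dots)$ in Frobenius notation, where $4\ge b_1>b_2>\dots>0$ and $\sum b_i=k$. For $k=2$ and $k=8$ there is one such weight. For the other $k$ there are two:
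$$\begin{array}{c|cc}
k=3&(3,3,1,1,1,0)&(3,2,2,2,0,0)\\
k=4&(4,4,1,1,1,1)&(4,3,2,2,1,0)\\
k=5&(5,4,2,2,1,1)&(5,3,3,2,2,0)\\
k=6&(6,4,3,2,2,1)&(6,3,3,3,3,0)\\
k=7&(7,4,4,2,2,2)&(7,4,3,3,3,1)
\end{array}$$
The group $\Delta$ exchanges the two weights in the first row. In each other row they are separated by the invariant $a_1-a_6$.

\smallskip
{\sl Type} (8). Here $\Delta=\{1\}$ and, up to the order of the last two entries, $(c_i)=(1,2,3,4,2,3)$. So $U$ is a half-spin module of $[\fl,\fl]=\so_{10}$. This module is the abelian nilradical of a parabolic subalgebra of $\mathsf E_6$ with Levi factor of type $\mathsf D_5$. By Kostant's theorem \cite[Theorem 5.14]{Kostant61}, $\wedge^kU$ is multiplicity free, and its simple summands correspond to the minimal coset representatives of length $k$ in $W(\mathsf E_6)/W(\mathsf D_5)$. Their number is the coefficient of $z^k$ in
$$(1+z^4+z^8)(1+z+\dots+z^8).$$
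This coefficient is $1$ exactly when $k\le3$ or $k\ge13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{eleven} with Propositions \ref{classical} and \ref{exceptional}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{descent}]
The case $t=1$ is Lemma \ref{simple}. If $t\ge2$, then Theorem \ref{main} applies, and for types (1)--(8) the assertion can be read off the table.

For types (9)--(11), let $O$ be the $\Gamma$-orbit of some $t$-element subset of $\Phi$. The $k$-element subsets of $\Phi$ are $\Gamma$-conjugate, so they all contain the same number of members of $O$. By Lemma \ref{incidence}, every $t$-element subset of $\Phi$ belongs to $O$. Now use Proposition \ref{classical}(ii).
\end{proof}

\section{Number fields and the existence of $2$-simple tori}\label{exist}

We use the following result of Zarhin \cite[Theorem 5.15 and its proof]{Z}. Its application to $\HH_1$ rather than $\HH^1$ is harmless, since our types are stable under duality.

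\begin{thm}\label{generic}
Let $V$ be a $\BQ$-vector space and $\mathcal H\subset\GL(V)$ a connected algebraic subgroup whose Lie algebra $\mathfrak h$ is simple over $\BQ$. Suppose that $J_0\in\mathfrak h_\BR$ satisfies $J_0^2=-1$. Then some $\mathcal H(\BR)$-conjugate of $J_0$ is a complex structure on $V_\BR$ whose complex tori $V_\BR/\Lambda$, for $\Lambda$ a lattice in $V$, have Hodge group $\mathcal H$.
\end{thm}

If $\mathcal H$ preserves an alternating form $\psi$ on $V$ such that $\psi(x,J_0y)$ is definite, then these tori are abelian varieties.

\begin{proof}[Proof of Theorem \ref{two}]
(i) Types (1)--(9) are covered by Theorem \ref{main}. In types (10) and (11), complex conjugation exchanges $\Phi$ with its complement, so $E$ is totally imaginary. By Lemma \ref{weights}(iii), the two-element subsets of $\Phi$ lie in one orbit if and only if all pairs of non-opposite weights do. In type (11) this is (c). In type (10) it says that $\GG_E$ is $2$-homogeneous. Complex conjugation transposes some pair, so this is equivalent to double transitivity.

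\smallskip
(ii) Necessity follows from (i) and Theorem \ref{main}. If $E$ satisfies (a), apply Theorem \ref{generic} to $\Res_{E/\BQ}\SL_2$ and $J_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Suppose that $E$ satisfies (b) or (c), and put $\mathcal H=\mathcal S_E^1$ or $\mathcal H=\mathcal U_{E,\iota}$ respectively. We claim that the character space of $\mathcal H$ is an irreducible $\GG_E$-module. For (b) this is a standard property of doubly transitive groups. For (c), choose a basis $\epsilon_1,\dots,\epsilon_g$ with $\Sigma_E=\{\pm\epsilon_i\}$. An invariant symmetric bilinear form $B$ satisfies $B(\epsilon_i,\epsilon_j)=B(\epsilon_i,-\epsilon_j)$ for $i\ne j$, and $B(\epsilon_i,\epsilon_i)$ does not depend on $i$. So $B$ is unique up to a scalar, which proves the claim. Thus $\mathcal H$ has no nontrivial proper $\BQ$-subtorus.

Choose $\Phi\subset\Sigma_E$ whose complement is $\bar\Phi$. In case (c) we also require that $\Phi\iota=\bar\Phi$. To achieve this, take one $\sigma$ from each set $\{\sigma,\bar\sigma,\sigma\iota,\bar\sigma\iota\}$, and put $\sigma$ and $\bar\sigma\iota$ into $\Phi$. Give $H=E$ the Hodge structure of weight $1$ in which $H^{1,0}$ is the sum of the eigenlines indexed by $\Phi$. It is the first cohomology of a complex torus $T$. The operator $f$ lies in $\mathrm{Lie}(\mathcal H)_\BC$, so $G=\mathcal H$. The $2g$ weights are distinct, so $\End^0(T)=E$. By (i), $T$ is $2$-simple.

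\smallskip
(iii) An abelian variety has $\rho\ne0$. It remains to give examples.

\smallskip
{\sl Types} (1)--(3). Apply Theorem \ref{generic} to $\SL_{2g}$, to the special orthogonal group of the sum of $2g$ squares, and to $\Sp_{2g}$, with the standard $J_0$. The last group gives abelian varieties.

\smallskip
{\sl Type} (4). Let $F$ be a real quadratic field with nontrivial automorphism $\tau$. The group $\Res_{F/\BQ}\SL_n$ acts on
$$V=\{A\in\mathrm{Mat}_n(F)\mid A^{\mathsf t}=\tau(A)\}$$
by $A\mapsto xA\,\tau(x)^{\mathsf t}$. Over $\BR$ this is the action of $\SL_n\times\SL_n$ on $\BR^n\otimes\BR^n$. Apply Theorem \ref{generic} to its image, with $J_0=j\otimes1$ for a complex structure $j$ on $\BR^n$.

\smallskip
{\sl Type} (5). The general members of Mumford's families of abelian fourfolds \cite[\S4]{Mumford} are of this type.

\smallskip
{\sl Types} (6) {\sl and} (8). Consider the quadratic forms
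$$x_1^2+\dots+x_9^2-x_{10}^2,\qquad x_1^2+\dots+x_{10}^2-x_{11}^2-x_{12}^2.$$
Each is an orthogonal sum of eight squares and hyperbolic planes. So its even Clifford algebra is a product of two matrix algebras over $\BQ$, and the half-spin modules are defined over $\BQ$. Apply Theorem \ref{generic} to the image of the spin group in one of them, with $J_0=e_1e_2$ for the first form and $J_0=e_{11}e_{12}$ for the second.

\smallskip
{\sl Type} (7). Give $L=\BQ(\ib)^6$ the Hermitian form $\mathrm{diag}(1,1,1,1,1,-1)$. The Hodge star operator on $\wedge^3L$ is antilinear and commutes with $\SU(L)$. Its square is $(-1)^{3\cdot3}$ times the determinant of the form, that is, $1$. So its fixed space $V$ is a $\BQ$-form of $\wedge^3L$. Apply Theorem \ref{generic} to the image of $\SU(L)$ in $\GL(V)$, with $J_0$ the image of $\frac{\ib}3\,\mathrm{diag}(-1,-1,-1,-1,-1,5)$.

\smallskip
In the examples of types (7) and (8), $V$ has a nonzero invariant alternating form $\psi$. The centralizer of $J_0$ in $\mathcal H(\BR)$ is compact. It acts irreducibly on the complex vector space $(V_\BR,J_0)$, because $U$ is a simple $\fl$-module. It preserves the Hermitian form with real part $\psi(x,J_0y)$, which is therefore definite. So these examples are abelian varieties.

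\smallskip
{\sl Types} (9)--(11). By \cite[Theorem 4.6]{Z}, number fields with doubly transitive $\GG_E$ exist in every degree $\ge3$ and with every signature. With (ii), this gives type (10).

Let $E_0$ be such a field that is totally real of degree $g$. The construction in (ii) gives tori of type (9) on $V=E_0^2$. They are polarized by $\pm\tr_{E_0/\BQ}\circ\det$.

Finally, let $p$ be a prime that splits completely in the normal closure $\tilde E_0$. Choose a totally negative $a\in E_0$ with valuation $1$ at one prime above $p$ and valuation $0$ at the others. At each prime of $\tilde E_0$ above $p$, exactly one of the $g$ conjugates of $a$ has odd valuation, and every conjugate occurs in this way. So the conjugates are independent modulo squares in $\tilde E_0$. For the CM field $E=E_0(\sqrt a)$, the group $\GG_E$ thus contains all sign changes. Hence (c) holds with $\iota$ the complex conjugation, and (ii) gives CM abelian varieties of type (11).
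\end{proof}

\section{Highly homogeneous permutation groups}\label{perm}

The results of Livingstone--Wagner and Kantor, together with the classification of finite simple groups, give the following facts \cite[Sect. 7.3 and Theorem 9.4B]{DM}.
\begin{itemize}
\item A $6$-homogeneous group of degree $n\ge12$ contains $\Alt(n)$.
\item A $4$-homogeneous group of even degree $n\ge24$ contains $\Alt(n)$ or is $M_{24}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{middle}]
Proposition \ref{classical} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). Then $g\ge12$, and $T$ is $t$-simple for all $t\le6$ by Corollary \ref{descent}. The table excludes types (4)--(8). In type (9), $\GG_E$ is $6$-homogeneous, so it contains $\Alt(g)$.

\smallskip
{\sl Type} (10). Here $\Gamma=\GG_E$ is doubly transitive on $\Pi=\Sigma_E$. Call a subset of $\Pi$ {\sl good} if it lies in some $\gamma\Phi$, and {\sl bad} otherwise. For each $t\le6$, the good $t$-element sets form one orbit.

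For $a\in\Pi$, let $x_a$ be the function $\gamma\mapsto a(\gamma h)=\pm1$ on $\Gamma$. Put $x_A=\prod_{a\in A}x_a$, and let $\BE$ denote the average over $\Gamma$. Since $-h\in\Gamma h$, a set $A$ is good if and only if the $x_a$ with $a\in A$ all agree at some $\gamma$. From $\sum_ax_a=0$ we get
$$\BE\,x_ax_b=-\eta\quad(a\ne b),\qquad \eta=\frac1{2g-1}\le\frac1{23}.$$
For distinct $a,b,c$ we have $\BE(x_a+x_b+x_c)^2=3-6\eta>1$. So all triples are good, and $\Gamma$ is $3$-homogeneous.

Suppose that there is a bad $4$-element set; then every triple lies in one. For such a set $A$ the function $1+\sum_{\{a,b\}\subset A}x_ax_b+x_A$ vanishes identically, so $\BE\,x_A=-1+6\eta$. If $A$ and $B$ are two such sets, then $(1+x_A)(1+x_B)\ge0$ gives
$$\BE\,x_{A\triangle B}\ge1-12\eta\ge\tfrac{11}{23}.$$
Hence $|A\triangle B|\ne2$, so every triple lies in exactly one bad $4$-element set. It follows that we can choose $A,B$ with $|A\cap B|=2$. The $4$-element set $A\triangle B$ has positive average, so it is good. Therefore $\BE\,x_{A'}\ge11/23$ for every good $4$-element set $A'$. For any triple $\{a,b,c\}$ we now obtain
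$$0=\BE\Bigl(x_ax_bx_c\sum_{d\in\Pi}x_d\Bigr)\ge-3\eta+(-1+6\eta)+\tfrac{11}{23}(2g-4)>0.$$
This contradiction shows that $\Gamma$ is $4$-homogeneous.

It remains to exclude $\Gamma=M_{24}$, where $g=12$. For an octad $O$ we have $\BE(\sum_{a\in O}x_a)^2=8-56/23>4$. So $O$ contains a good $6$-element set. Then every $6$-element subset of $\Phi$ lies in an octad. Five points lie in only one octad, so all these octads coincide. This is impossible, since $|\Phi|=12$.

\smallskip
{\sl Type} (11). Here $\Gamma=\GG_E$ acts by signed permutations of $\epsilon_1,\dots,\epsilon_g$. The action is irreducible, as we saw in the proof of Theorem \ref{two}(ii). The image of $\Gamma$ in the symmetric group is $6$-homogeneous, so it contains $\Alt(g)$. Let $\Gamma_0$ be the kernel. If $\Gamma_0$ contains an element other than $\pm1$, then its product with its conjugate under a suitable $3$-cycle changes exactly two signs. In that case $\Gamma_0$ contains all even sign changes, and we are done.

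Suppose that $\Gamma_0\subset\{\pm1\}$. Each $3$-cycle then has a unique lift of order $3$, which fixes the $\epsilon_l$ outside its support. The only other possible lift is the negative of this one. Let $t_j$ be the lift of order $3$ of $(1\,2\,j)$, for $3\le j\le g$.

For $i\ne j$, the element $t_j^{-1}t_i$ lifts $(2\,i\,j)$ and fixes $\epsilon_l$ for $l\notin\{1,2,i,j\}$. So it has order $3$ and fixes $\epsilon_1$. Thus $t_j\epsilon_1$ does not depend on $j$. After changing signs we may assume that $t_j\epsilon_1=\epsilon_2$ and $t_j\epsilon_2=\epsilon_j$ for all $j$. The $t_j$ then generate the group of even permutation matrices. This group is generated by all the lifts of order $3$ of $3$-cycles, so it is normal in $\Gamma$. Its fixed line is therefore $\Gamma$-stable, contrary to irreducibility.
\end{proof}

\begin{rem}
The number $6$ cannot be replaced by $5$. There is a field $E$ of degree $12$ with $\GG_E=M_{12}$ \cite{MM}. A torus of type (9) with this field is $k$-simple for all $k\ne6$, but it is not $6$-simple.
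\end{rem}

\section{The weight $g-1$ case}\label{gminus}

We need two facts from representation theory.
\begin{itemize}
\item[(R1)] If $M'$ is minuscule, then $M'\otimes M(\chi)$ is the direct sum of the $M(\chi+\mu)$, where $\mu$ runs over the weights of $M'$ for which $\chi+\mu$ is dominant. This is a standard consequence of Weyl's character formula.
\item[(R2)] An irreducible semisimple subalgebra of $\sll_n(\BC)$ that contains $\mathrm{diag}(1,0,\dots,0,-1)$ is $\sll_n$, $\spp_n$ or $\so_n$. This is due to Kostant \cite[Theorem 1.2]{Katz}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{last}]
By Lemma \ref{simple} we may assume that $T$ is simple. An element $s\in\Gal(\BQ)$ fixes $K$ if and only if $s(h)\in Wh$. Put
$$\Phi_\sigma=\Phi\cap\Pi_\sigma,\qquad \Psi=\{\sigma\mid\Phi_\sigma\neq\emptyset\},\qquad \chi=m\sum_{\alpha\in\Phi}\alpha.$$
For $\sigma\in\Psi$, the $1$-eigenspace of $h$ in $H_\sigma$ is a simple $\fl$-module. Its weights have equal length, so $\Phi_\sigma$ is one orbit of the Weyl group of $\fl$. Since $\wedge^{g-1}U\cong U^*\otimes\wedge^gU$, the list $P_{g-1}$ consists of one weight $\lambda_\sigma\in\chi-\Phi_\sigma$ for each $\sigma\in\Psi$, repeated $m$ times.

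The group $\Gal(K)$ preserves $\Psi$, fixes the class of $M(\chi)$, and permutes the classes of the $M(\lambda_\sigma)$. By \ref{Pk}, the submodules generated by $\wedge^gU$ and $\wedge^{g-1}U$ are therefore defined over $K$. Let $Q\subset\wedge^gH_K$ and $Y\subset\wedge^{g-1}H_K$ be their $K$-forms, so that
$$Q_\BC\cong M(\chi),\qquad Y_\BC\cong\bigoplus_{\sigma\in\Psi}M(\lambda_\sigma)^{\oplus m}.$$

{\bf Step 1.} {\sl If $\Psi=\Sigma_E$, then $\End_{G_K}(Y)\cong D\otimes K$.} By (R1), $M(\lambda_\sigma)$ occurs once in $H_\sigma^*\otimes M(\chi)$, and does not occur in $H_\tau^*\otimes M(\chi)$ for $\tau\ne\sigma$. Let $Y'\subset H_K^*\otimes_KQ$ be the $K$-form of the sum of the isotypic components of the $M(\lambda_\sigma)$. The modules $Y$ and $Y'$ are isomorphic over $\BC$, hence over $K$. The action of $D$ on $H^*$ gives a map $D\otimes K\to\End_{G_K}(Y')$, which becomes an isomorphism over $\BC$.

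\smallskip
{\bf Step 2: sufficiency.} If (i) holds, then $E\otimes K$ is a field. So $\Gal(K)$ is transitive on $\Sigma_E$, and $\Psi=\Sigma_E$. By Step 1, $Y$ is simple. If a rational submodule $M$ satisfies $M_\BC\cap\wedge^{g-1}U\ne\{0\}$, then $M_K$ meets $Y$ nontrivially and so contains it. Thus $T$ is $(g-1)$-simple. If (ii) holds, then $m=1$ and Lemma \ref{crit}(ii) applies.

\smallskip
{\bf Step 3: necessity.} Let $T$ be $(g-1)$-simple. By Lemma \ref{crit}(ii), for all $\alpha,\beta\in\Phi$ there is $\gamma\in\Gamma$ with
\begin{equation}\label{move}
\gamma(\chi-\alpha)=\chi-\beta.
\end{equation}
The left side is a sum of $g-1$ elements of $\Pi$, and the right side takes the value $g-1$ at $h$. So all these elements lie in $\Phi$. Hence either $\gamma\Phi=\Phi$ and $\gamma\alpha=\beta$, or else $m=1$ and $\gamma\Phi\setminus\Phi=\{\gamma\alpha\}$. Call $\gamma$ {\sl exceptional} in the second case. In both cases
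\begin{equation}\label{sets}
\gamma(\Phi\setminus\{\alpha\})=\Phi\setminus\{\beta\}.
\end{equation}
Therefore $\sum_\sigma|\Phi_\sigma\setminus\{\alpha\}|^2$ does not depend on $\alpha\in\Phi$. So $|\Phi_\sigma|$ is the same for all $\sigma\in\Psi$.

Suppose that $\Psi\ne\Sigma_E$. Since $-h\in\Gamma h$, we have $\Phi_\tau=\Pi_\tau$ for some $\tau$. Hence $\Phi$ is a union of $W$-orbits. Then $W$ fixes $h$ and, being normal in $\Gamma$, it fixes all of $\Gamma h$. So $W=\{1\}$ and $G$ is commutative. Now $2g=m[E:\BQ]$ forces $m=1$, and (ii) holds by \eqref{sets}.

From now on let $\Psi=\Sigma_E$, and put $n=\dim H_\sigma$. Then $|\Phi_\sigma|=n/2$ for all $\sigma$. So $\Gamma h$, and hence $\fs$, acts with trace zero on each $H_\sigma$. It follows that $G$ is semisimple.

Suppose that no solution of \eqref{move}, for any $\alpha$ and $\beta$, is exceptional. If $s\in\Aut(\BC)$ does not fix $K$, then $s(Y_\BC)$ and $Y_\BC$ have no common constituent. Indeed, otherwise $ws$ would satisfy \eqref{move} for some $w\in W$, and so would fix $h$. Let $Z$ be a nonzero $G_K$-submodule of $Y$. The module $\sum_{s\in\Aut(\BC)}s(Z_\BC)$ is defined over $\BQ$, and its intersection with $Y_\BC$ is $Z_\BC$. It meets $\wedge^{g-1}U$ nontrivially, so it contains $\wedge^{g-1}U$, and hence $Z=Y$. Thus $Y$ is simple, and (i) holds by Step 1.

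Finally, let $\gamma$ be exceptional, so that $m=1$. The element $y=(\gamma h-h)/2\in\fs$ has eigenvalues $1,0,\dots,0,-1$ on $H_\BC$. It is traceless on every $H_\tau$, so it acts nontrivially on only one of them, say $H_\sigma$. By (R2), the image $\fg_\sigma$ of $\fg_\BC$ in $\End(H_\sigma)$ is $\sll_n$, $\spp_n$ or $\so_n$. The element $y$ generates $\fg_\sigma$ as an ideal. This is also true for $\so_4$, since a nonzero semisimple element of one simple factor of $\so_4$ is invertible. The ideal of $\fg_\BC$ generated by $y$ kills $H_\tau$ for $\tau\ne\sigma$. Applying $\Aut(\BC)$, we get $\fg_\BC=\bigoplus_\tau\fg_\tau$, with all summands of the same kind.

In $\sll_n$ and in $\spp_n$, the elements with square $1$ form one conjugacy class. In these cases $K=\BQ$, and (i) holds. For $\so_n$, the invariant $E$-quadratic forms on $H$ make up a line $Eq$, and comparing dimensions gives $G=\Res_{E/\BQ}\SO(H,q)$. Then (ii) holds by \eqref{sets}.
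\end{proof}

\begin{ex}\label{sharp}
By Theorem \ref{last}, every simple torus with $\End^0(T)=\BQ$ is $(g-1)$-simple. Next, let $E$ be any number field whose degree divides $g$, and put $n=2g/[E:\BQ]$. Theorem \ref{generic} gives a torus with $G=\Res_{E/\BQ}\SL_n$ and $\End^0(T)=E$. Its reflex field is $\BQ$, so it is $(g-1)$-simple. Thus the restriction $[\End^0(T):\BQ]\in\{1,g,2g\}$, which holds in the weights $2\le k\le g-2$, fails in weight $g-1$ for every composite $g$.
\end{ex}

\end{document}
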